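\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\sAR}{\mathrm{sAR}}
\newcommand{\AR}{\mathrm{AR}}
\newcommand{\vect}{\mathrm{vec}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{\Large Identification Robust Subset Testing\\ beyond Kronecker Product Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the subset Anderson-Rubin statistic with $k$ instruments and $m$ nuisance parameters that may be weakly identified. Its $\chi^2(k-m)$ bound is known when the covariance matrix of the reduced form estimator is a Kronecker product. We prove the bound for every sum of two such products, at all significance levels and for all $k>m$. This covers two-sample instrumental variables regression, two variance regimes and cluster random effects. In particular, the heterogeneity test with exact weights used in Mendelian randomization has correct size for arbitrarily weak instruments. With one nuisance parameter, the bound also holds under general heteroskedasticity of limited spread. The number two cannot be increased: with three Kronecker products the test can overreject at any given level, and with many its size approaches one.
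\end{abstract}

\section{Introduction}

Hypotheses in instrumental variables (IV) regression usually leave some structural parameters unspecified. The subset version of the Anderson and Rubin (1949) statistic minimizes over them. The continuous updating test of overidentifying restrictions (Hansen et al.\ (1996)) is the case in which all structural parameters are left free. With $k$ instruments and $m$ strongly identified nuisance parameters, the limiting distribution is $\chi^2(k-m)$ (Stock and Wright (2000)). If the nuisance parameters are weakly identified, $\chi^2(k)$ critical values remain valid by projection (Dufour and Taamouti (2005)), but they cost power. The question is when the $m$ degrees of freedom can be subtracted without any assumption on identification.

Guggenberger et al.\ (2012) show that they can under conditional homoskedasticity. Guggenberger et al.\ (2019) and Hoekstra and Windmeijer (2026) refine the critical values in that setting, and Guggenberger et al.\ (2024) extend the bound to covariance matrices with approximate Kronecker product structure (KPS). All these results use that the statistic is then the smallest root of a characteristic polynomial. KPS is restrictive: Guggenberger et al.\ (2023) reject it in about half of the 118 empirical specifications that they examine. Without it, the statistic is no longer an eigenvalue, and one can turn to the two-step procedures of Andrews (2017) or the curvature bounds of Andrews and Mikusheva (2016). Lee (2015) reports that the $\chi^2(k-m)$ bound can fail for general covariance matrices. Inoue et al.\ (2025), on the other hand, state such a bound for heteroskedastic and nonlinear moment conditions. Our counterexamples are ordinary heteroskedastic linear IV models, so the bound cannot hold without conditions that exclude them.

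The question is pressing in two-sample IV regression, where KPS fails whenever the covariance matrices from the two samples are not proportional. In Mendelian randomization, the minimized statistic is the heterogeneity statistic $Q$ with exact weights of Bowden et al.\ (2019). They refer it to $\chi^2(k-1)$ and support this by simulation. The weak instrument robust tests of Choi et al.\ (2018) and Wang and Kang (2022) concern the causal effect itself, and checking whether their Anderson-Rubin confidence set is empty amounts to using $k$ degrees of freedom. To our knowledge, it has not been established whether $k-1$ degrees of freedom are valid with weak instruments.

We show that the $\chi^2(k-m)$ bound holds whenever the covariance matrix is a sum of two Kronecker products of positive semi-definite matrices, which settles the two-sample case. We also show that it can fail for a sum of three. The closest result outside KPS that we know is due to Bei and Navjeevan (2026). They prove a $\chi^2(1)$ bound for the distance to certain hyperbolas in the plane, including the one that arises for the product of two independent normal means. That example is a special case of our setting with $k=2$ and $m=1$. Like them, we compare acceptance regions on spheres around the true value. We further use the conditioning statistic of Moreira (2003) and Kleibergen (2005), and a projection argument as in Guggenberger et al.\ (2012). The new step is a reflection lemma that compensates exactly for the overlap of two spherical caps, in any dimension.

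Section 2 sets up the model and the statistic. Section 3 states the bound for two Kronecker products and applies it. Section 4 treats general heteroskedasticity with one nuisance parameter, as well as estimated covariance matrices. Section 5 contains the counterexamples and Section 6 concludes. All proofs are in the Appendix.

For symmetric matrices, $A\preceq B$ means that $B-A$ is positive semi-definite, and $A^{1/2}$ is the symmetric square root. We write $X\prec\chi^2(d)$ if $P(X>c)\le P(\chi^2(d)>c)$ for all $c$, and $\chi^2_{1-\alpha}(d)$ for the $1-\alpha$ quantile. The standard normal distribution function and density are $\Phi$ and $\phi$, $e_l$ is the $l$-th unit vector, and $\iota$ is a vector of ones.

\section{The linear IV model and the subset statistic}

Consider the structural equation
\[
y=X\beta+W\gamma+\varepsilon ,
\]
with $m\ge1$ regressors in $W$ and $k>m$ instruments $Z$. We test $H_0:\beta=\beta_0$ with $\gamma$ unrestricted. If $X$ is absent, we test the overidentifying restrictions. Let $\Pi$ be the $k\times(m+1)$ matrix of reduced form coefficients of $(y-X\beta_0,W)$ on $Z$. Under $H_0$, $\Pi(1,-\gamma')'=0$. We first work in the Gaussian model for an estimator $\hat\Pi$.

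\begin{assumption}\label{as:model}
$\vect(\hat\Pi)\sim N(\vect(\Pi),V)$ with $V$ known, and $\Pi a_0=0$ for some $a_0\neq0$.
\end{assumption}

Nothing else is assumed about $\Pi$, so $\gamma$ may be strongly identified, weakly identified or unidentified. For $a\in\mathbb R^{m+1}$, the covariance matrix of $\hat\Pi a$ is $V(a)=(a\otimes I_k)'V(a\otimes I_k)$. When $V$ is positive definite, the subset Anderson-Rubin statistic is
\begin{equation}\label{eq:sar}
\sAR=\min_{a\neq0}\AR(a),\qquad \AR(a)=(\hat\Pi a)'V(a)^{-1}(\hat\Pi a).
\end{equation}
By continuity, it equals the infimum over $a=(1,-\gamma')'$. It is convenient to allow for singular $V$. Let $\mathcal R$ be the closed cone of vectorized $k\times(m+1)$ matrices of rank at most $m$, and put
\begin{equation}\label{eq:dist}
J(Y,V)=\min\left\{\|e\|^2:\ \vect(Y)-V^{1/2}e\in\mathcal R\right\},
\end{equation}
with $\min\emptyset=\infty$. For a given $a$ with $V(a)$ nonsingular, the smallest $\|e\|^2$ subject to $(a\otimes I_k)'V^{1/2}e=\hat\Pi a$ is $\AR(a)$. Hence $J(\hat\Pi,V)$ agrees with (\ref{eq:sar}) for positive definite $V$, and we take $\sAR=J(\hat\Pi,V)$ as the definition in general.

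The statistic is unchanged if $\hat\Pi$ is premultiplied by a nonsingular matrix and $V$ is adjusted accordingly. In a single sample with fixed instruments we can thus take $\hat\Pi=Z'(y-X\beta_0,W)$. If the observations are independent and their reduced form errors have covariance matrices $\Omega_i$, then
\begin{equation}\label{eq:het}
V=\sum_i\Omega_i\otimes Z_iZ_i' .
\end{equation}
This has KPS when the $\Omega_i$ are all proportional.

\section{Subset testing with two Kronecker products}

We replace KPS by the following condition.

\begin{assumption}\label{as:two}
$V=\Omega_1\otimes\Sigma_1+\Omega_2\otimes\Sigma_2$ for positive semi-definite $(m+1)\times(m+1)$ matrices $\Omega_1,\Omega_2$ and positive semi-definite $k\times k$ matrices $\Sigma_1,\Sigma_2$.
\end{assumption}

The four matrices are otherwise arbitrary, and they are not needed to compute the statistic.

\begin{proposition}\label{prop:main}
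Under Assumptions \ref{as:model} and \ref{as:two}, $\sAR\prec\chi^2(k-m)$. For each positive definite $V$ that satisfies Assumption \ref{as:two} and each $\alpha\in(0,1)$, the supremum of $P(\sAR>\chi^2_{1-\alpha}(k-m))$ over all $\Pi$ of rank at most $m$ equals $\alpha$.
\end{proposition}

\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

The argument runs as follows. Conditioning and a projection reduce the problem to one nuisance parameter and a standard normal vector $x$ of dimension $k-m+1$. On each sphere $\|x\|=\rho$, the acceptance region contains two caps. Their measures add up to exactly the measure required for a $\chi^2(k-m)$ law. Under KPS the caps are antipodal and hence disjoint. Without KPS they can overlap, so their union may be too small. We prove that the mirror image $-x$ of every point $x$ in the overlap is accepted as well. The mirror image lies in neither cap, so the loss is recovered in full.

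\subsection{Two-sample IV and Mendelian randomization}

In a two-sample design, one sample gives the associations $\hat\Gamma$ of the instruments with the outcome, and an independent sample gives their associations $\hat\pi$ with the exposure. For $\hat\Pi=(\hat\Gamma,\hat\pi)$ we have $V=e_1e_1'\otimes\Sigma_\Gamma+e_2e_2'\otimes\Sigma_\pi$, so Assumption \ref{as:two} always holds.

\begin{corollary}\label{cor:mr}
Let $\hat\Gamma\sim N(\Gamma,\Sigma_\Gamma)$ and $\hat\pi\sim N(\pi,\Sigma_\pi)$ be independent $k$-vectors with arbitrary positive definite covariance matrices.

\noindent(a) If $\Gamma=\gamma\pi$ for some $\gamma$, and $k\ge2$, then
\[
Q=\inf_{g}\,(\hat\Gamma-g\hat\pi)'(\Sigma_\Gamma+g^2\Sigma_\pi)^{-1}(\hat\Gamma-g\hat\pi)\prec\chi^2(k-1).
\]
(b) If $\Gamma=\delta\iota+\gamma\pi$ for some $\delta$ and $\gamma$, and $k\ge3$, then
\[
\inf_{d,g}\,(\hat\Gamma-d\iota-g\hat\pi)'(\Sigma_\Gamma+g^2\Sigma_\pi)^{-1}(\hat\Gamma-d\iota-g\hat\pi)\prec\chi^2(k-2).
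\]
\end{corollary}

\begin{proof}
See Appendix \ref{app:cor}.
\end{proof}

For diagonal covariance matrices, $Q$ is the statistic of Bowden et al.\ (2019). Corollary \ref{cor:mr} also allows for correlated instruments, and for heteroskedasticity or clustering of any form within each sample. The same statistic tests proportional colocalization for a given set of genetic variants (Wallace (2013)). Part (b) covers a common direct effect of the instruments. It also covers the goodness-of-fit statistic for a straight line with unequal errors in both coordinates (York (1966)).

With several exposures, suppose that their estimated associations have covariance matrix $\Omega\otimes\Sigma_\pi$, while $\Sigma_\Gamma$ remains arbitrary. Imposing $\beta=\beta_0$ on some of the causal effects only replaces $\Omega$ by a matrix $T'\Omega T$. Assumption \ref{as:two} therefore holds, and Proposition \ref{prop:main} gives subset tests for the individual effects.

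\subsection{Variance regimes and cluster random effects}

In a single sample, (\ref{eq:het}) satisfies Assumption \ref{as:two} if $\Omega_i=w_{1i}\Omega^{(1)}+w_{2i}\Omega^{(2)}$ for nonnegative weights $w_{1i},w_{2i}$ and positive semi-definite $\Omega^{(1)},\Omega^{(2)}$. An example is a sample with two groups or periods, each with its own unrestricted error covariance matrix. Similarly, let the errors be the sum of an idiosyncratic term with covariance matrix $\Omega^{(1)}$ and an independent cluster effect with covariance matrix $\Omega^{(2)}$. For $D$ the matrix of cluster dummies,
\[
V=\Omega^{(1)}\otimes Z'Z+\Omega^{(2)}\otimes Z'DD'Z ,
\]
whatever the cluster sizes.

\section{General heteroskedasticity and estimated covariance matrices}

With one nuisance parameter, the proof only needs three matrix inequalities. The number of Kronecker products can then be arbitrary.

\begin{proposition}\label{prop:one}
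Let Assumption \ref{as:model} hold with $m=1$ and $V$ positive definite. Suppose there is an $a_1$, not proportional to $a_0$, such that the matrices $V_{ij}=(a_i\otimes I_k)'V(a_j\otimes I_k)$ satisfy $V_{01}=V_{01}'$ and
\begin{equation}\label{eq:order}
-V_{00}\preceq V_{01}\preceq V_{00}\preceq V_{11}.
\end{equation}
Then $\sAR\prec\chi^2(k-1)$.
\end{proposition}

\begin{proof}
See Appendix \ref{app:one}.
\end{proof}

The next corollary gives a sufficient condition that does not involve the unknown $a_0$.

\begin{corollary}\label{cor:three}
Let Assumption \ref{as:model} hold with $m=1$ and a positive definite $V$ of the form (\ref{eq:het}). Suppose there is a positive definite $\Omega_0$ such that, for every $i$, the largest eigenvalue of $\Omega_0^{-1}\Omega_i$ is at most three times the smallest. Then the conditions of Proposition \ref{prop:one} hold.
\end{corollary}

\begin{proof}
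See Appendix \ref{app:cor}.
\end{proof}

The scale of $\Omega_i$ and the instruments are unrestricted in Corollary \ref{cor:three}. Only the shape of $\Omega_i$ has to stay within a fixed range, which does not shrink with $k$ or with the sample size.

Normality and knowledge of $V$ are not needed in large samples.

\begin{proposition}\label{prop:asy}
Fix $k$ and $m$. For each $n$, let $\Pi_n$ have rank at most $m$ and let $V_n$ be positive definite. Suppose that each pair $(\Pi_n,V_n)$ satisfies Assumption \ref{as:two} or the conditions of Proposition \ref{prop:one}, and that
\[
V_n^{-1/2}\vect(\hat\Pi_n-\Pi_n)\to_d N(0,I),\qquad V_n^{-1/2}\hat V_nV_n^{-1/2}\to_p I .
\]
Then $\limsup_n P\big(J(\hat\Pi_n,\hat V_n)>\chi^2_{1-\alpha}(k-m)\big)\le\alpha$.
\end{proposition}

\begin{proof}
See Appendix \ref{app:asy}.
\end{proof}

The sequence $\Pi_n$ is arbitrary, so size is controlled uniformly over the strength of the instruments. The estimator $\hat V_n$ need not have any structure. It can be the usual robust estimator based on reduced form residuals.

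\section{Failure of the bound with three or more Kronecker products}

The examples in this section have $k=m+1$, so the test uses one degree of freedom.

\begin{proposition}\label{prop:fail}
Fix $\alpha\in(0,1)$.

\noindent(a) For $k=3$ and $m=2$, there are a matrix $\Pi$ of rank two and positive definite $\Omega_l,\Sigma_l$ such that, with $V=\sum_{l=1}^3\Omega_l\otimes\Sigma_l$,
\[
P\big(\sAR>\chi^2_{1-\alpha}(1)\big)>\alpha .
\]
(b) For $k=L$ and $m=L-1$, there are matrices $\Pi$ of rank $L-1$ and positive definite $\Omega_l,\Sigma_l$ such that, with $V=\sum_{l=1}^L\Omega_l\otimes\Sigma_l$,
\[
P\big(\sAR>\chi^2_{1-\alpha}(1)\big)\to1\quad\text{as }L\to\infty .
\]
\end{proposition}

\begin{proof}
See Appendix \ref{app:fail}.
\end{proof}

These covariance matrices have the form (\ref{eq:het}). They arise from a sample with three or $L$ groups, where group $l$ has error covariance matrix $\Omega_l$ and its instruments have cross-product matrix $\Sigma_l$. The overrejection in part (a) is small. Its role is to show that Proposition \ref{prop:main} is sharp in the number of Kronecker products. Part (b) shows that the distortion can be arbitrarily severe when there are many.

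\section{Conclusion}

The subset Anderson-Rubin test keeps its $k-m$ degrees of freedom under arbitrary identification strength if the covariance matrix is a sum of two Kronecker products, and two is the largest number for which this holds in general. The result justifies the usual critical values for heterogeneity tests in two-sample designs. It also provides subset tests under two variance regimes or cluster random effects, with no need for a two-step procedure. We have not determined whether three Kronecker products can break the bound when $m=1$, and we do not cover hypotheses under which the rank of $\Pi$ drops by more than one.

\appendix
\section{Appendix: Proofs}

\subsection{Intermediate results}

The first lemma lets us pass to limits in $V$.

\begin{lemma}\label{lem:lsc}
Fix $\Pi$ and let $V_n\to V$ be positive semi-definite. Let $\sAR_n$ and $\sAR$ be the statistics under Assumption \ref{as:model} with covariance matrices $V_n$ and $V$. Then $P(\sAR>c)\le\liminf_nP(\sAR_n>c)$ for every $c$.
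\end{lemma}

\begin{proof}
Use the same standard normal vector $z$ for all $n$, so that
\[
\sAR_n=\min\{\|e\|^2:\vect(\Pi)+V_n^{1/2}(z-e)\in\mathcal R\}.
\]
The vector $e=z$ is feasible, so the minimizers are bounded. Since $V_n^{1/2}\to V^{1/2}$ and $\mathcal R$ is closed, each of their limit points is feasible for $V$. Hence $\sAR\le\liminf_n\sAR_n$ for every $z$, and Fatou's lemma applies.
\end{proof}

For $c_1,\ldots,c_d\in[-1,1]$ and $b,x\in\mathbb R^d$, define
\begin{equation}\label{eq:S}
S(\theta,x)=\sum_{j=1}^d\frac{((\theta-c_j)x_j+b_j)^2}{1-2\theta c_j+\theta^2},\qquad S^*(x)=\inf_\theta S(\theta,x),
\end{equation}
where $\theta$ ranges over the real numbers for which all denominators are positive. The reflection lemma is the following deterministic statement.

\begin{lemma}\label{lem:reflect}
Let $\lambda,\nu\in(0,1)$, and let $q_+,q_-\in\mathbb R^d$ have elements
\[
q_{+,j}=\frac{\lambda b_j}{1-\lambda c_j},\qquad q_{-,j}=-\frac{\nu b_j}{1+\nu c_j}.
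\]
If $\|q_+\|^2=\|q_-\|^2=g$, $x'q_+\ge g$ and $x'q_-\ge g$, then
\[
\min\{S(\lambda,x),S(-\nu,x)\}\le\|x\|^2-g .
\]
\end{lemma}

\begin{proof}
Put $\ell=\lambda\nu$, $w_+=\nu/(\lambda+\nu)$ and $w_-=\lambda/(\lambda+\nu)$. We first prove an inequality for a single coordinate and drop the index $j$. Write $s^2=1-c^2$ and
\[
T(\theta)=x^2-\frac{((\theta-c)x+b)^2}{1-2\theta c+\theta^2}=\frac{s^2x^2-2(\theta-c)xb-b^2}{1-2\theta c+\theta^2}.
\]
We claim that
\begin{equation}\label{eq:Delta}
\Delta:=w_-T(\lambda)+w_+T(-\nu)-\frac2\ell\,x\,(w_+q_++w_-q_-)+\frac{2-\ell}{\ell}\,(w_+q_+^2+w_-q_-^2)\ge0 .
\end{equation}
Define
\[
D=(1-2\lambda c+\lambda^2)(1+2\nu c+\nu^2)>0,\qquad N=(1-\lambda c)(1+\nu c)>0,
\]
\[
E=\lambda-\nu-(1-\ell)c,\qquad F=E+(1+\ell)^2c,\qquad y=b/N .
\]
Bringing terms to a common denominator gives
\[
w_-T(\lambda)+w_+T(-\nu)=\frac{(1+\ell)(s^2x^2-b^2)-2Exb}{D},
\]
\[
w_+q_++w_-q_-=\ell cy,\qquad w_+q_+^2+w_-q_-^2=\ell(1+\ell c^2)y^2 .
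\]
Therefore
\[
D\Delta=(1+\ell)s^2x^2-2(EN+cD)xy+\left[(2-\ell)(1+\ell c^2)D-(1+\ell)N^2\right]y^2 .
\]
Expanding the products shows that $D=E^2+(1+\ell)^2s^2$ and $N=s^2-cE$. These two identities imply
\[
EN+cD=s^2F,\qquad (1+\ell)^2N^2+s^2F^2=D\left[1+(2\ell+\ell^2)c^2\right].
\]
Completing the square in $x$ now yields
\[
\Delta=\frac{(1+\ell)s^2}{D}\left(x-\frac{Fy}{1+\ell}\right)^2+\frac{1+\ell-\ell^2-\ell^3c^2}{1+\ell}\,y^2 .
\]
Since $1+\ell-\ell^2-\ell^3c^2\ge(1+\ell)(1-\ell^2)>0$, (\ref{eq:Delta}) follows.

Summing (\ref{eq:Delta}) over the coordinates and using $w_++w_-=1$, we obtain
\[
\|x\|^2-w_-S(\lambda,x)-w_+S(-\nu,x)\ge\frac2\ell\,g-\frac{2-\ell}{\ell}\,g=g .
\]
The minimum of $S(\lambda,x)$ and $S(-\nu,x)$ is at most their weighted average.
\end{proof}

\begin{lemma}\label{lem:core}
Let $d\ge2$, $c_1,\ldots,c_d\in[-1,1]$, and $b_j\ne0$ for all $j$. If $x\sim N(0,I_d)$, then $S^*(x)\prec\chi^2(d-1)$.
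\end{lemma}

\begin{proof}
Fix $t\ge0$. Let $\sigma$ be the uniform distribution on the sphere $\|x\|=\rho$, which is the law of $x$ given its norm. It suffices to show, for each $\rho>0$, that
\begin{equation}\label{eq:sphere}
\sigma\{S^*(x)\le t\}\ge\sigma\{x_2^2+\cdots+x_d^2\le t\}.
\end{equation}
Letting $\theta\to\infty$ shows that $S^*(x)\le\rho^2$, so (\ref{eq:sphere}) holds if $\rho^2\le t$. Let $g=\rho^2-t>0$ from now on. The right side of (\ref{eq:sphere}) is then $2\sigma\{x_1\ge\sqrt g\}$.

\emph{Step 1: two caps.} Let $\underline c=\min_jc_j$ and $\bar c=\max_jc_j$. The function $\sum_jb_j^2/(\theta-c_j)^2$ takes every positive value on $(\bar c,\infty)$ and also on $(-\infty,\underline c)$. Choose $\theta_+>\bar c$ and $\theta_-<\underline c$ at which it equals $g$. Let $q_\pm$ have elements $b_j/(\theta_\pm-c_j)$, so that $\|q_\pm\|^2=g$. Because $1-2\theta c_j+\theta^2\ge(\theta-c_j)^2$,
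\[
S(\theta_\pm,x)\le\|x+q_\pm\|^2=\rho^2+2x'q_\pm+g .
\]
Hence $S^*(x)\le t$ on each of the caps $A_\pm=\{x:\|x\|=\rho,\ x'q_\pm\le-g\}$. By rotation invariance, $\sigma(A_\pm)=\sigma\{x_1\ge\sqrt g\}$.

\emph{Step 2: the reflected overlap.} We show that $S^*(x)\le t$ on
\[
B=-(A_+\cap A_-)=\{x:\|x\|=\rho,\ x'q_+\ge g,\ x'q_-\ge g\}.
\]
If $\underline c=\bar c$, then $q_-=-q_+$ and $B$ is empty. Otherwise put $c_0=(\bar c+\underline c)/2$, $r=(\bar c-\underline c)/2$ and
\[
\tilde c_j=(c_j-c_0)/r\in[-1,1],\qquad\tilde\theta=(\theta-c_0)/r,\qquad\tilde b_j=b_j/r .
\]
Let $\tilde S$ be (\ref{eq:S}) evaluated at $\tilde c$ and $\tilde b$. Since $1-c_j^2\ge(\bar c-c_j)(c_j-\underline c)$,
\[
1-2\theta c_j+\theta^2\ge(\theta-c_j)^2+(\bar c-c_j)(c_j-\underline c)=r^2(1-2\tilde\theta\tilde c_j+\tilde\theta^2).
\]
So $S(\theta,x)\le\tilde S(\tilde\theta,x)$ whenever $|\tilde\theta|<1$. As $\tilde\theta_+>1$ and $\tilde\theta_-<-1$, we can write $\tilde\theta_+=1/\lambda$ and $\tilde\theta_-=-1/\nu$ with $\lambda,\nu\in(0,1)$. The vectors $q_\pm$ are then those of Lemma \ref{lem:reflect} for $\tilde c$ and $\tilde b$. For $x\in B$, that lemma gives
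\[
S^*(x)\le\min\{\tilde S(\lambda,x),\tilde S(-\nu,x)\}\le\rho^2-g=t .
\]

\emph{Step 3: adding up.} The set $B$ is disjoint from $A_+\cup A_-$, and $\sigma(B)=\sigma(A_+\cap A_-)$. Therefore
\[
\sigma\{S^*(x)\le t\}\ge\sigma(A_+\cup A_-)+\sigma(A_+\cap A_-)=\sigma(A_+)+\sigma(A_-),
\]
which is (\ref{eq:sphere}).
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}\label{app:main}

By Lemma \ref{lem:lsc}, it suffices to prove the bound for a dense set of matrices $\Omega_l,\Sigma_l$. We therefore take all four to be positive definite. Put
\[
\omega_l=a_0'\Omega_la_0,\qquad f_l=\Omega_la_0/\omega_l,\qquad\Psi_l=\omega_l\Sigma_l,\qquad l=1,2 .
\]
After an arbitrarily small change of $\Omega_1$, we can also assume that $f_1\ne f_2$. Since $f_1'a_0=f_2'a_0=1$, the vectors $f_1$ and $f_2$ are then linearly independent.

Write $\hat\Pi=\Pi+U_1+U_2$ with independent $\vect(U_l)\sim N(0,\Omega_l\otimes\Sigma_l)$, and let $u_l=U_la_0\sim N(0,\Psi_l)$. For every $a$, the covariance of $U_la$ with $u_l$ is $(f_l'a)\Psi_l$. So $U_l-u_lf_l'$ is independent of $u_l$, and
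\[
\hat\Pi=R+u_1f_1'+u_2f_2',
\]
where $R$, $u_1$ and $u_2$ are independent and $Ra_0=0$.

Choose $a_1$ with $f_1'a_1=1$ and $f_2'a_1=-1$. Let the $m-1$ columns of $A$ be a basis of the orthogonal complement of $f_1$ and $f_2$. We consider the nonzero vectors $a=\theta a_0-a_1+A\delta$, for which $f_1'a=\theta-1$ and $f_2'a=\theta+1$. Then
\[
\hat\Pi a=\theta(u_1+u_2)-(u_1-u_2+Ra_1)+RA\delta .
\]
By the Cauchy-Schwarz inequality, $a'\Omega_la\ge\omega_l(f_l'a)^2$, so
\[
V(a)\succeq G(\theta):=(\theta-1)^2\Psi_1+(\theta+1)^2\Psi_2 .
\]
The matrix $G(\theta)$ is positive definite and does not depend on $\delta$.

The matrix $RA=\hat\Pi A$ has a nonsingular normal distribution, so its rank is $m-1$ almost surely. Condition on $R$, and let $d=k-m+1\ge2$. Choose a $k\times d$ matrix $H$ with
\[
H'RA=0,\qquad H'(\Psi_1+\Psi_2)H=I_d,\qquad H'(\Psi_1-\Psi_2)H=C=\diag(c_1,\ldots,c_d).
\]
Positive definiteness of $\Psi_1$ and $\Psi_2$ gives $|c_j|<1$. Moreover, $H'G(\theta)H=(1+\theta^2)I_d-2\theta C$. Define
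\[
x=H'(u_1+u_2),\qquad b=Cx-H'(u_1-u_2+Ra_1).
\]
Given $R$, we have $x\sim N(0,I_d)$, and $b$ is normal, independent of $x$, with covariance matrix $I_d-C^2$. In particular, all $b_j$ are nonzero almost surely. Also $H'\hat\Pi a=(\theta I_d-C)x+b$.

For any $v$ and positive definite $G$, the generalized least squares identity states that
\[
\min_\delta\,(v+RA\delta)'G^{-1}(v+RA\delta)=v'H(H'GH)^{-1}H'v .
\]
Hence, with $S^*$ as in (\ref{eq:S}),
\[
\sAR\le\inf_\theta\min_\delta\,(\hat\Pi a)'G(\theta)^{-1}(\hat\Pi a)=S^*(x).
\]
Lemma \ref{lem:core}, applied conditionally on $R$ and $b$, gives $\sAR\prec\chi^2(k-m)$.

For the second statement, let $\Pi=\tau\Pi_0$ with $\Pi_0$ of rank $m$. By (\ref{eq:dist}), $\sAR$ is the squared distance from $\tau V^{-1/2}\vect(\Pi_0)+z$ to the cone $V^{-1/2}\mathcal R$, where $z$ is standard normal. Near $V^{-1/2}\vect(\Pi_0)$, this cone is a smooth manifold of codimension $k-m$. As $\tau\to\infty$, $\sAR$ therefore converges to the squared distance from $z$ to the tangent space, which is $\chi^2(k-m)$ distributed. \hfill$\square$

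\subsection{Proof of Proposition \ref{prop:one}}\label{app:one}

Since $V_{01}$ is symmetric, there is a nonsingular $H$ with $H'V_{00}H=I_k$ and $H'V_{01}H=C=\diag(c_1,\ldots,c_k)$. By (\ref{eq:order}), $|c_j|\le1$ and $H'V_{11}H\succeq I_k$. Put
\[
x=H'\hat\Pi a_0\sim N(0,I_k),\qquad b=Cx-H'\hat\Pi a_1 .
\]
Then $b$ is independent of $x$. Its normal distribution is nonsingular because $V$ is positive definite, so all $b_j$ are nonzero almost surely. For $a=\theta a_0-a_1$,
\[
H'\hat\Pi a=(\theta I_k-C)x+b,\qquad H'V(a)H\succeq(1+\theta^2)I_k-2\theta C .
\]
Hence $\sAR\le S^*(x)$, and Lemma \ref{lem:core} applies conditionally on $b$. \hfill$\square$

\subsection{Proofs of Corollaries \ref{cor:mr} and \ref{cor:three}}\label{app:cor}

\paragraph{Corollary \ref{cor:mr}.} Part (a) is Proposition \ref{prop:main} for $\hat\Pi=(\hat\Gamma,\hat\pi)$. For part (b), take $\hat\Pi=(\hat\Gamma,\hat\pi,\iota)$ and $m=2$, so that $V=e_1e_1'\otimes\Sigma_\Gamma+e_2e_2'\otimes\Sigma_\pi$ with $e_1,e_2\in\mathbb R^3$. A vector $a$ proportional to $e_3$ cannot be a null vector in (\ref{eq:dist}), since the third column is never changed. For all other $a\neq0$, $V(a)$ is positive definite and $\AR(a)$ is continuous. Thus $J(\hat\Pi,V)$ is the infimum of $\AR(a)$ over $a=(1,-g,-d)'$, and Proposition \ref{prop:main} applies. \hfill$\square$

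\paragraph{Corollary \ref{cor:three}.} Rescale $a_0$ and choose $\bar a$ such that $(a_0,\bar a)'\Omega_0(a_0,\bar a)=I_2$. For a given $i$, let $\sigma_{00},\sigma_{01},\sigma_{11}$ be the elements of $(a_0,\bar a)'\Omega_i(a_0,\bar a)$. Its eigenvalues are those of $\Omega_0^{-1}\Omega_i$, so they satisfy $\mu_2\le\mu_1\le3\mu_2$. First,
\[
3\sigma_{11}\ge3\mu_2\ge\mu_1\ge\sigma_{00}.
\]
Second, for some angle $\psi$,
\[
\sigma_{00}=\mu_1\cos^2\psi+\mu_2\sin^2\psi\ge2\sqrt{\mu_1\mu_2}\,|\sin\psi\cos\psi|,\qquad|\sigma_{01}|=(\mu_1-\mu_2)|\sin\psi\cos\psi| .
\]
As $\mu_1\le3\mu_2$ implies $\sqrt3(\mu_1-\mu_2)\le2\sqrt{\mu_1\mu_2}$, we get $\sqrt3|\sigma_{01}|\le\sigma_{00}$. Multiplying these inequalities by $Z_iZ_i'$ and summing over $i$ gives (\ref{eq:order}) for $a_1=\sqrt3\,\bar a$. The matrix $V_{01}$ is symmetric by (\ref{eq:het}). \hfill$\square$

\subsection{Proof of Proposition \ref{prop:asy}}\label{app:asy}

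Let $z_n=V_n^{-1/2}\vect(\hat\Pi_n-\Pi_n)$. By (\ref{eq:dist}), $J(\hat\Pi_n,V_n)^{1/2}=\varrho_n(z_n)$, where $\varrho_n$ is the distance to the set $V_n^{-1/2}(\mathcal R-\vect(\Pi_n))$. Each $\varrho_n$ is Lipschitz with constant one. For standard normal $z$, Proposition \ref{prop:main} or \ref{prop:one} gives $\varrho_n(z)^2\prec\chi^2(k-m)$. By Skorokhod's representation, we can compute the law of $\varrho_n(z_n)$ as if $z_n\to z$ almost surely. So, for all $t>\epsilon>0$,
\[
\limsup_nP(\varrho_n(z_n)>t)\le P\big(\chi^2(k-m)>(t-\epsilon)^2\big).
\]
With probability tending to one, $\hat V_n\succeq(1-\epsilon)V_n$, and then $J(\hat\Pi_n,\hat V_n)\le J(\hat\Pi_n,V_n)/(1-\epsilon)$ by (\ref{eq:sar}). Take $t^2=(1-\epsilon)\chi^2_{1-\alpha}(k-m)$ and let $\epsilon\to0$. \hfill$\square$

\subsection{Proof of Proposition \ref{prop:fail}}\label{app:fail}

Part (a) uses an expansion for the distance to a surface at a point where its two principal curvatures coincide.

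\begin{lemma}\label{lem:tube}
Let $\mathcal S\subset\mathbb R^3$ be closed. Suppose that near the origin it is the graph of an analytic function
\[
h(w)=\tfrac12\kappa\|w\|^2+\tau(w_1^3-3w_1w_2^2)+\eta\|w\|^4+O(\|w\|^5),\qquad w\in\mathbb R^2 .
\]
For $z\sim N(0,I_3)$ and fixed $t>0$, as $r\to\infty$,
\[
P\big(\mathrm{dist}(z,r\mathcal S)\le t\big)=2\Phi(t)-1+t\phi(t)\,(48\tau^2+16\kappa\eta-2\kappa^4)\,r^{-4}+O(r^{-5}).
\]
\end{lemma}

\begin{proof}
First let $h=h_2+h_3+\cdots$ be any analytic function, with $h_j$ homogeneous of degree $j$, and put $\epsilon=1/r$. By the implicit function theorem, the points near the origin at small signed distance $s$ from $\mathcal S$ form the graph of a function $G(\xi,s)$ that is jointly analytic. Its Taylor coefficients are polynomials in those of $h$. Ordered by their degree in $h$, its terms are
\[
G=s+h+\tfrac12s\|\nabla h\|^2+(\text{terms of degree three and higher in }h).
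\]
Let $w$ consist of the first two elements of $z$. For a small fixed $\epsilon_0>0$, the event $\|z\|>\epsilon_0r$ has exponentially small probability. Up to such an error, the probability in the lemma is
\[
E\Big[\big\{\Phi\big(G(\epsilon w,\epsilon t)/\epsilon\big)-\Phi\big(G(\epsilon w,-\epsilon t)/\epsilon\big)\big\}1\{\|w\|\le\epsilon_0r\}\Big].
\]
Taylor's theorem and the finiteness of normal moments give an expansion in powers of $\epsilon$, with remainder $O(\epsilon^5)$. Its coefficients are polynomials in the Taylor coefficients of $h$. Each $h_j$ enters with the factor $\epsilon^{j-1}$, because $r\mathcal S$ is the graph of $h^\epsilon=\sum_j\epsilon^{j-1}h_j$. Replacing $h$ by $-h$ reflects the surface and leaves the probability unchanged, so only terms of even degree in $h$ occur.

The term of degree zero is $2\Phi(t)-1$. Expanding $\Phi$ around $\pm t$ shows that the terms of degree two are
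\[
t\phi(t)\,\mathcal B(h^\epsilon,h^\epsilon),\qquad\mathcal B(f,g)=E[\nabla f(w)'\nabla g(w)]-E[f(w)g(w)].
\]
Now take $h$ as in the lemma. From $E\|w\|^2=2$, $E\|w\|^4=8$ and $E\|w\|^6=48$,
\[
\mathcal B(h_2,h_2)=0,\quad\mathcal B(h_2,h_3)=0,\quad\mathcal B(h_3,h_3)=(72-24)\tau^2,\quad\mathcal B(h_2,h_4)=(32-24)\kappa\eta .
\]
Up to order $\epsilon^4$, the only term of degree four or more involves $h_2$ four times. It equals $M(t)\kappa^4\epsilon^4$ for a function $M$ that does not depend on $h$. The probability is thus
\[
2\Phi(t)-1+\big[t\phi(t)(48\tau^2+16\kappa\eta)+M(t)\kappa^4\big]\epsilon^4+O(\epsilon^5).
\]

To find $M$, let $\mathcal S$ be a unit sphere through the origin, for which $\kappa=1$, $\tau=0$ and $\eta=1/8$. The distance from $z$ to the center of $r\mathcal S$ has density $(\rho/r)[\phi(\rho-r)-\phi(\rho+r)]$ on $\rho>0$. Up to an exponentially small error, the probability is therefore
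\[
\int_{-t}^t(1+s/r)\phi(s)\,ds=2\Phi(t)-1 .
\]
Hence $M(t)=-2t\phi(t)$.
\end{proof}

In both parts of Proposition \ref{prop:fail}, we start from $\Omega_l=\Sigma_l=e_le_l'$ for $l=1,\ldots,k$. Then $\hat\Pi=\Pi+\diag(z)$ with $z\sim N(0,I_k)$, and
\begin{equation}\label{eq:det}
\sAR=\min\{\|e\|^2:\det(\Pi+\diag(z-e))=0\}.
\end{equation}
By Lemma \ref{lem:lsc}, a strict lower bound on the rejection probability persists when a small enough multiple of the identity is added to each $\Omega_l$ and $\Sigma_l$. It therefore suffices to treat (\ref{eq:det}). Let $t^2=\chi^2_{1-\alpha}(1)$, so that $2\Phi(t)-1=1-\alpha$.

\paragraph{Part (a).} Take $\Pi=r(3I_3-\iota\iota')$, which has rank two. By (\ref{eq:det}), $\sAR=\mathrm{dist}(z,r\mathcal S)^2$, where $\mathcal S$ is the zero set of
\[
\det(3I_3-\iota\iota'+\diag(x))=3(x_1+x_2+x_3)+2(x_1x_2+x_1x_3+x_2x_3)+x_1x_2x_3 .
\]
Write $x=\zeta\iota+v$ with $\iota'v=0$. The coordinate of $x$ along $\iota/\sqrt3$ is $\sqrt3\zeta$. Let $w$ be the coordinates of $v$ in the orthonormal basis $(2,-1,-1)'/\sqrt6$, $(0,1,-1)'/\sqrt2$. Then $v_1v_2v_3=(w_1^3-3w_1w_2^2)/(3\sqrt6)$, and the equation of $\mathcal S$ becomes
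\[
9\zeta+6\zeta^2+\zeta^3-\|w\|^2-\tfrac12\zeta\|w\|^2+v_1v_2v_3=0 .
\]
Near the origin, its solution is
\[
\zeta=\frac{\|w\|^2}{9}-\frac{v_1v_2v_3}{9}-\frac{\|w\|^4}{486}+O(\|w\|^5).
\]
Lemma \ref{lem:tube} applies with $h=\sqrt3\zeta$, that is, with $\kappa=2\sqrt3/9$, $\tau=-1/(27\sqrt2)$ and $\eta=-\sqrt3/486$. These values give
\[
48\tau^2+16\kappa\eta-2\kappa^4=\frac{24-16-32}{729}=-\frac{8}{243}.
\]
Consequently
\[
P(\sAR>t^2)=\alpha+\frac8{243}\,t\phi(t)\,r^{-4}+O(r^{-5}),
\]
which exceeds $\alpha$ for all large $r$.

\paragraph{Part (b).} Take $\Pi=r(I_L-\mathcal P)$, where $\mathcal P$ is the matrix of a cyclic permutation of length $L$ and $r=L^{1/4}$. Then $\Pi$ has rank $L-1$, and
\[
\det(\Pi+\diag(x))=\prod_{l=1}^L(r+x_l)-r^L .
\]
With probability tending to one, $\max_l|z_l|+t<r$. Suppose that this holds and that $\sAR\le t^2$. Then there is an $e$ with $\|e\|\le t$ such that $x=z-e$ satisfies $|x_l|<r$ for all $l$ and $\sum_l\log(1+x_l/r)=0$. Since $\log(1+y)\le y-y^2/4$ for $|y|<1$, it follows that $\|x\|^2\le4r\,\iota'x$. Hence
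\[
\big(\max\{\|z\|-t,0\}\big)^2\le4r\big(|\iota'z|+t\sqrt L\big).
\]
The left side is $L(1+o_p(1))$ and the right side is $O_p(L^{3/4})$. So $P(\sAR\le t^2)\to0$. \hfill$\square$

\end{document}
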